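\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmh}{\widehat{\mathbb{G}}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
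\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Abel's problem and Gauss congruences\\ for a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be an algebraic Laurent series with rational coefficients. Delaygue and Rivoal deduced from the Chudnovskys' theorem on Grothendieck's conjecture that $y'=\eta y$ has a non-zero algebraic solution exactly when the coefficients of $x\eta(x)$ satisfy Gauss congruences for almost all primes. We prove that one prime is enough. Assume that $\eta\,\dd x$ has simple poles and rational residues, which is a necessary condition. Then Gauss congruences for any single prime of good reduction force $y$ to be algebraic. In fact, a transcendental solution has $p$-adic radius of convergence less than $1$ at every good prime $p$. The proof is a transcendence argument along an abelian variety in characteristic $p$, built from Frobenius. We give applications to pseudo-elliptic integrals and to equations with solvable Galois group. By a different method, we also prove the two predictions of Golyshev on algebraic hypergeometric series that remained open.
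\end{abstract}

\section{Introduction}

Let $\eta$ be an algebraic function of $x$. Abel's problem asks whether the equation
\begin{equation}\label{eq:Abel}
y'=\eta y
\end{equation}
has a non-zero algebraic solution. It can be decided by the procedures of Risch \cite{Risch} and of Baldassarri and Dwork \cite{BD}. It also has an arithmetic answer, namely Grothendieck's $p$-curvature conjecture in rank one. This was proved by Chudnovsky and Chudnovsky \cite{CC}, and extended to solvable groups by Andr\'e \cite{Andre} and Bost \cite{Bost01}. Delaygue and Rivoal \cite{DR1} derived from it a criterion in terms of Gauss congruences, later refined in \cite{Bostan,DR2}.

These criteria involve almost all primes, and their proofs add up a contribution from each prime. A set of exceptions of small density can be allowed \cite{Tang}. When $\eta$ is a rational function, F\"urnsinn and Pannier \cite{FP} have bounded the number of primes that are needed, and Bostan \cite[\S4]{Bostan} has asked for a finite criterion in general.

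In this paper, we show that once an obvious local condition is satisfied, any one prime of good reduction decides Abel's problem. This is Theorem \ref{theo:one}, stated in Section \ref{sec:Crit} together with a version over number fields. In Section \ref{sec:Hyp} we state a second result, Theorem \ref{theo:Gol}, which completes the proof of Golyshev's predictions begun in \cite{DR1}. Section \ref{sec:Appl} contains applications of the criterion. The proofs occupy Sections \ref{sec:Proof} and \ref{sec:HypProof}, which are independent of each other.

\subsection{An arithmetic criterion \textit{via} a single prime}\label{sec:Crit}

Let $\eta\in\Q((x))$ be algebraic over $\Q(x)$, and let $X$ be the smooth projective curve with function field $\Q(x,\eta)$. The inclusion of this field in $\Q((x))$ defines a rational point $o\in X(\Q)$, at which $x$ is a local parameter. If \eqref{eq:Abel} has a non-zero algebraic solution, then the following local condition holds.
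\begin{itemize}
\item[(R)] \textit{The poles of $\eta\,\dd x$ on $X(\Qbar)$ are simple and their residues are rational numbers.}
\end{itemize}
Under (R), we can write
$$
x\eta(x)=\sum_{n=0}^\infty a_nx^n\quad\textup{and}\quad y_0(x):=\exp\bigg(\sum_{n=1}^\infty\frac{a_n}{n}x^n\bigg),
$$
and $x^{a_0}y_0(x)$ is a solution of \eqref{eq:Abel}. The sequence $(a_n)_{n\geq0}$ satisfies \textit{Gauss congruences for the prime $p$} if $a_{np}-a_n\in np\Z_{(p)}$ for all $n\geq1$. When the $a_n$ are $p$-integral, the Dieudonn\'e--Dwork lemma shows that these congruences hold if and only if the coefficients of $y_0$ are $p$-integral; see \cite[\S3]{DR1}.

\begin{thmx}[Delaygue--Rivoal \cite{DR1}]\label{theo:DR}
Equation \eqref{eq:Abel} has a non-zero algebraic solution if and only if the coefficients of $x\eta(x)$ satisfy Gauss congruences for all but finitely many primes.
\end{thmx}

Let $K$ be a number field and $v$ a finite place of $K$, with valuation ring $\cO\subset K$ and uniformizer $\varpi$. Let $X$ be a smooth projective geometrically connected curve over $K$, and let $o\in X(K)$. We call $z\in K(X)$ a \textit{good coordinate at $(o,v)$} if $z(o)=0$ and $X$ has a smooth projective model over $\cO$ on which $\varpi$ and $z$ generate the maximal ideal at the reduction of $o$. The function $z$ then identifies the residue disc of $o$ with the disc $|z|_v<1$.

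\begin{defi}
A prime $p$ is good for $\eta$ if $x$ is a good coordinate at $(o,p)$ and $a_n\in\Z_{(p)}$ for all $n$.
\end{defi}

All but finitely many primes are good, by Eisenstein's theorem. Suppose for instance that $\Q(x,\eta)=\Q(x,\sqrt R)$, with $R\in\Z[x]$ squarefree and $R(0)=1$. Then an odd prime is good if it does not divide the discriminant of $R$, its leading coefficient, or the denominator of any $a_n$. Our criterion is the following.

\begin{theo}\label{theo:one}
Let $\eta\in\Q((x))$ be algebraic over $\Q(x)$. Then $y'=\eta y$ has a non-zero algebraic solution if and only if \textup{(R)} holds and $(a_n)_{n\geq0}$ satisfies Gauss congruences for at least one good prime.
\end{theo}

It follows from a more general statement, proved in Section \ref{sec:Proof}.

\begin{theo}\label{theo:main}
Let $X$ be a curve over a number field $K$ as above, and let $z$ be a good coordinate at $(o,v)$. Let $\omega$ be a rational differential form on $X$, regular at $o$, with simple poles and residues in $\Q$. If the series $y=\exp\int_o\omega\in K[[z]]$ converges $v$-adically for $|z|_v<1$, then it is algebraic over $K(X)$.
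\end{theo}

In other words, a rank one connection over a number field, with regular singularities and rational exponents, has finite monodromy as soon as it is solvable in Dwork's sense at one place of good reduction.

To deduce Theorem \ref{theo:one}, note that its condition is necessary by Theorem \ref{theo:DR}. For sufficiency, apply Theorem \ref{theo:main} to $\omega=\eta\,\dd x-a_0\,\dd x/x$, for which $y=y_0$. The same argument gives a strong converse to Eisenstein's theorem.

\begin{coro}\label{coro:radius}
Assume that \textup{(R)} holds and that $y_0$ is transcendental. Then the $p$-adic radius of convergence of $y_0$ is less than $1$ for every good prime $p$. In particular, arbitrarily large powers of every good prime occur in the denominators of its coefficients.
\end{coro}

\begin{Remarks*}
Let us comment on the hypotheses and on the proof.

$\bullet$ Condition (R) cannot be omitted. For $\eta=1/(1+x^2)$, Gauss congruences hold for every $p\equiv1\bmod 4$ although $y_0$ is transcendental \cite[\S4]{Bostan}. Under (R), Theorem \ref{theo:one} answers Bostan's question for Gauss congruences with a set of primes reduced to one element.

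$\bullet$ Good reduction cannot be omitted either. If an elliptic curve over $\Q$ has split multiplicative reduction at $p$, its formal group over $\Z_p$ is multiplicative. The exponential of its integral of the first kind is then $p$-integral, and it is transcendental.

$\bullet$ The congruences modulo all powers of $p$ are needed. The vanishing of one $p$-curvature does not suffice, as the examples of Section \ref{sec:Pell} show.

$\bullet$ Theorem \ref{theo:main} is a $p$-adic counterpart of a theorem of Bost and K\"unnemann \cite{BK}: on a projective variety over a number field, a line bundle with an algebraic unitary connection is torsion. Frobenius plays here the role of complex conjugation. In place of periods and a Schwarz lemma, we count sections on the infinitesimal neighbourhoods of an abelian variety in characteristic $p$. Such counts are classical in algebraization problems; see \cite{Hartshorne} and the survey \cite{Bost13}. We combine them with Laurent's interpolation determinants \cite{Laurent} and Philippon's zero estimate \cite{Philippon}. The method depends on a commutative group law, and we obtain nothing on equations whose Galois group is not virtually solvable.
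\end{Remarks*}

\subsection{The hypergeometric case and Golyshev's predictions}\label{sec:Hyp}

Let $\mathbf e$ and $\mathbf f$ be tuples of positive integers with the same sum, which are not permutations of each other. Put
$$
Q(n):=\frac{\prod_i(e_in)!}{\prod_j(f_jn)!},\quad F_{\mathbf e,\mathbf f}(x):=\sum_{n=0}^\infty Q(n)x^n,\quad y_{\mathbf e,\mathbf f}(x):=x\exp\bigg(\sum_{n=1}^\infty\frac{Q(n)}{n}x^n\bigg).
$$
Assume that $F_{\mathbf e,\mathbf f}$ is algebraic. As reported by Zagier \cite[p.~757]{Zagier}, Golyshev made three predictions: $y_{\mathbf e,\mathbf f}$ is algebraic, it lies in $\Q(x,F_{\mathbf e,\mathbf f})$, and it is a unit over $\Z[1/x]$. Zagier treated the binomial coefficients and two further cases by explicit computations. The first prediction was proved in \cite{DR1}, and again by Bostan \cite{Bostan} and by Kerr \cite{Kerr}. The other two are listed as open in \cite{DR1,Bostan}.

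\begin{theo}\label{theo:Gol}
If $F_{\mathbf e,\mathbf f}$ is algebraic over $\Q(x)$, then $\Q(x,y_{\mathbf e,\mathbf f})=\Q(x,F_{\mathbf e,\mathbf f})$, and both $y_{\mathbf e,\mathbf f}$ and $1/y_{\mathbf e,\mathbf f}$ are integral over $\Z[1/x]$.
\end{theo}

\begin{Remarks*}
We add two comments.

$\bullet$ The case excluded above gives $y=x/(1-x)$, which is not integral over $\Z[1/x]$.

$\bullet$ Consider Chebyshev's ratio
$$
Q(n)=\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}.
$$
Rodriguez-Villegas \cite{RV} found that $F_{\mathbf e,\mathbf f}$ has degree $483{,}840$. By Theorem \ref{theo:Gol}, so does $y_{\mathbf e,\mathbf f}$, which settles a question left in \cite{DR1}. Moreover, $y_{\mathbf e,\mathbf f}(1/k)$ is an algebraic unit for every integer $k$ with $|k|>2^{14}3^95^5$.
\end{Remarks*}

\section{Applications of Theorem \ref{theo:main}}\label{sec:Appl}

The first application is a $p$-adic transcendence result for the integrals studied by Abel himself. The second concerns equations of higher order.

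\subsection{Pseudo-elliptic integrals}\label{sec:Pell}

Let $R\in\Z[x]$ be monic and squarefree of degree $4$, with $R(0)=1$. Let $E$ be the curve $w^2=R(x)$, with origin $o=(0,1)$ and points at infinity $\infty_\pm$. We set
$$
\eta_c(x):=\frac{x+c}{\sqrt{R(x)}}\quad\textup{and}\quad\frac1{\sqrt{R(x)}}=\sum_{n=0}^\infty r_nx^n.
$$
The form $\eta_c\,\dd x$ has simple poles at $\infty_\pm$, with residues $\pm1$ in some order, and no other pole. Hence $\exp\int\eta_c$ can be algebraic only if $\infty_+-\infty_-$ is a torsion class. This is the situation of Abel's memoir \cite{Abel}. When the class has infinite order, a suitable $p$-adic value of $c$ may still give Gauss congruences for $p$. Differentials normalized in this way are used in the theory of $p$-adic heights \cite{MT,BB}.

\begin{coro}\label{coro:cp}
Assume that $\infty_+-\infty_-$ has infinite order. Let $p$ be an odd prime that does not divide the discriminant of $R$, and such that $r_{p-1}\not\equiv0,1\bmod p$. Then the limit
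$$
c_p:=-\lim_{s\to\infty}\frac{r_{p^{s+1}-2}-r_{p^s-2}}{r_{p^{s+1}-1}-r_{p^s-1}}
$$
exists in $\Z_p$ and is transcendental over $\Q$.
\end{coro}

\begin{proof}
Let $h$ be the coefficient of $x^{p-1}$ in $R^{(p-1)/2}$, which is the Hasse invariant of $E$. From $R^{-1/2}=R^{(p-1)/2}(R^{-1/2})^p$ we get $r_{np-1}\equiv h\,r_{n-1}\bmod p$. Thus $h\equiv r_{p-1}$, the curve $E$ is ordinary at $p$, and its unit root $\alpha\equiv h$ is not congruent to $1$. Also $r_{p^s-1}\equiv h^s$, so the denominators in the limit are $p$-adic units.

Let $\cG$ and $\tilde\jmath$ be attached to the residue divisor of $\eta_c\,\dd x$, as in Section \ref{sec:Red}. The formal group $\widehat\cG$ over $\Z_p$ is an extension of $\widehat E$ by $\Gmh$, so it is of multiplicative type. Its module of geometric characters is an extension of $\Z_p$ by a rank one module on which Frobenius acts by $\alpha$. Since $\alpha-1$ is a unit, the identity character of $\Gmh$ extends to a character $\psi$ defined over $\Z_p$. Then $\psi\circ\tilde\jmath=\exp\int_0^x\eta_c$ for some $c\in\Z_p$, and this series lies in $\Z_p[[x]]$.

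Gauss congruences therefore hold in $\Z_p$ for $a_n=r_{n-2}+c\,r_{n-1}$. Taking $n=p^s$ shows that the limit exists and equals $c$. If $c$ were algebraic, Theorem \ref{theo:main} over $\Q(c)$ would make $\exp\int\eta_c$ algebraic, and $\infty_+-\infty_-$ would be torsion.
\end{proof}

For a rational number $c\equiv c_p\bmod p$, the congruences $a_{np}\equiv a_n\bmod p$ still hold. The $p$-curvature of $y'=\eta_cy$ then vanishes \cite{Bostan}, although $y$ is transcendental.

As an example, take $R=x^4+x+1$, of discriminant $229$. The substitution $U=2(w+x^2)$ leads to the curve $V^2=U^3-4U+1$, and the class $\infty_+-\infty_-$ becomes $P=(0,\pm1)$. Since $3P$ has abscissa $-7/4$, the point $P$ has infinite order. For $p=5$ we have $h=2$, so $c_5$ is transcendental. Moreover, for every $c\in\Z$ and every prime $p\notin\{2,229\}$, the series
$$
\exp\int_0^x\frac{t+c}{\sqrt{t^4+t+1}}\,\dd t
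$$
has $p$-adic radius of convergence less than $1$, by Corollary \ref{coro:radius}.

\subsection{Equations with solvable Galois group}

Let $\cL\in\Qbar(x)[\dd/\dd x]$ be a Fuchsian operator with rational exponents, for which $0$ is an ordinary point. Its solutions in $\Qbar[[x]]$ generate a Picard--Vessiot field. The algebraic elements of this field form the function field of a curve $X$, with a point $o$ at which $x$ is a local parameter. We choose a number field $K$ over which $\cL$, $X$ and $o$ are defined. Then $x$ is a good coordinate at $(o,v)$ for almost all places $v$ of $K$.

\begin{coro}\label{coro:solv}
Assume that the identity component $\mathsf G^\circ$ of the differential Galois group of $\cL$ is solvable. Suppose that, for one place $v$ such that $x$ is a good coordinate at $(o,v)$, all the solutions of $\cL$ in $K[[x]]$ converge for $|x|_v<1$. Then $\mathsf G^\circ$ is unipotent. If moreover $\cL$ is completely reducible, all its solutions are algebraic.
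\end{coro}

\begin{proof}
By the Lie--Kolchin theorem, $\mathsf G^\circ$ is triangular in some basis $w_1,\dots,w_r$ of solutions. We enlarge $K$ so that this basis lies in $K[[x]]$. The Wronskian $W_i$ of $w_1,\dots,w_i$ is an eigenvector of $\mathsf G^\circ$, so $\dd W_i/W_i$ is a rational form on $X$. Its poles are simple and its residues are rational, because $\cL$ is Fuchsian with rational exponents. The series $W_i$ converges for $|x|_v<1$. Theorem \ref{theo:main}, applied to $W_i$ divided by its lowest term, shows that $W_i$ is algebraic. Hence the diagonal characters of $\mathsf G^\circ$ are trivial. In the completely reducible case $\mathsf G^\circ$ is also reductive, so it is trivial.
\end{proof}

This applies to Lam\'e's equation $w''=(n(n+1)\wp+B)w$ in algebraic form, when $n$ is a positive integer and the curve and $B$ are defined over $\Qbar$. By Hermite's solution, $\mathsf G^\circ$ is diagonalizable except for at most $2n+1$ values of $B$. Outside these values, either all solutions are algebraic, or there are only finitely many places at which they all converge in the unit disc.

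\section{Proof of the arithmetic criterion}\label{sec:Proof}

This section contains the proof of Theorem \ref{theo:main}. We denote by $p$ the prime below $v$ and by $\Fq$ the residue field of $\cO$, and we put $\cO_N:=\cO/\varpi^N$. For a group scheme over $\cO$, a bar denotes the special fibre and a hat the completion along the zero section.

\subsection{Reduction to semi-abelian varieties}\label{sec:Red}

Let $A$ be an abelian variety over $K$ with good reduction at $v$, and let $\cA$ be its abelian scheme over $\cO$. By the Barsotti--Weil formula, the extensions of $\cA$ by $\Gm$ over $\cO$, $K$ or $\cO_N$ are classified by the points of the dual scheme $\cA^\vee$ over that ring. In particular, an extension $G$ of $A$ by $\Gm$ has a unique model $\cG$ of this kind over $\cO$.

Let $t$ be the coordinate on $\Gm$, and let $\Omega$ be an invariant $1$-form on $G$, defined over $K$, whose restriction to $\Gm$ is $\dd t/t$. The series $\psi:=\exp\int_0\Omega$ is a homomorphism $\widehat G\to\Gmh$, and $\psi=t$ on $\Gmh$. We say that $\Omega$ is \textit{$v$-integral} if $\psi$ comes from a homomorphism $\widehat\cG\to\Gmh$ over $\cO$, that is, if its coefficients in formal coordinates on $\widehat\cG$ lie in $\cO$.

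\begin{prop}\label{prop:main}
If $\Omega$ is $v$-integral, then it vanishes on an abelian subvariety of $G_{\Qbar}$ of codimension $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}, assuming Proposition \ref{prop:main}]
We enlarge $K$ so that the poles of $\omega$ are $K$-rational, and we replace $y$ by a power so that the residues are integers. Since $\omega=\dd y/y$, the poles $P$ of $\omega$ in the residue disc of $o$ are the zeros of $y$, and the residues $m_P$ are their multiplicities. After dividing $y$ by $\prod_P(1-z/z(P))^{m_P}\in K(X)$, we may assume that there is no such pole. Then $y$ has no zero in the disc, and its Newton polygon shows that $y\in1+z\cO[[z]]$.

If $X$ has genus $0$, then $y\in K(X)$. Assume that the genus $g$ is positive. Let $\cX$ be the smooth model of $X$, let $A$ be the Jacobian of $X$, and let $j:X\to A$ be the Abel--Jacobi map with $j(o)=0$. The residue divisor $\mathfrak d$ of $\omega$ has degree $0$, so $\cO_X(\mathfrak d)$ is the pull-back of a line bundle in $\mathrm{Pic}^0(A)$. The complement of the zero section in this bundle is an extension $G$ of $A$ by $\Gm$. A rational section with divisor $\mathfrak d$ lifts $j$ to a map $\tilde\jmath:X\setminus|\mathfrak d|\to G$, which we normalize by $\tilde\jmath(o)=0$.

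For any invariant form $\Omega$ on $G$ restricting to $\dd t/t$, the form $\tilde\jmath^*\Omega$ has simple poles and residue divisor $\mathfrak d$. The regular forms on $X$ are the pull-backs of the invariant forms on $A$. We can thus choose $\Omega$ with $\tilde\jmath^*\Omega=\omega$, and then $y=\psi\circ\tilde\jmath$.

We claim that $\Omega$ is $v$-integral. Near the reduction of $o$, the divisor on $\cX$ of the section $\tilde\jmath$ is a multiple of the special fibre. This multiple is zero because $\tilde\jmath(o)=0$. Hence $\tilde\jmath$ induces a map from the formal disc over $\cO$ to $\widehat\cG$. Fix $l\geq 2g-1$. The symmetric power $\cX^{(l)}$ is smooth over $\cA$, and its completion along $l\cdot o$ is given by the ring of symmetric series in $\cO[[z_1,\dots,z_l]]$. So the map
$$
(z_1,\dots,z_l,t)\longmapsto t\cdot\big(\tilde\jmath(z_1)+\dots+\tilde\jmath(z_l)\big)
$$
induces a formally smooth map $\widehat{\cX^{(l)}}\times\Gmh\to\widehat\cG$. This map has a section over $\cO$ that preserves the origins. The pull-back of $\psi$ is $t\,y(z_1)\cdots y(z_l)$, which is symmetric and has coefficients in $\cO$. Restricting it to the section proves the claim.

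The quotient of $G$ by the abelian subvariety of Proposition \ref{prop:main} is isomorphic to $\Gm$. This gives a character $\chi$ of $G$ and an integer $m\neq0$ with $m\Omega=\dd\chi/\chi$. Hence $y^m=\chi\circ\tilde\jmath$ is a rational function on $X$.
\end{proof}

\subsection{Characters of formal groups}

We now turn to Proposition \ref{prop:main}. Let $\pi$ be the Frobenius endomorphism of $\overline A$ over $\Fq$. The next two lemmas rely on standard rigidity arguments, for which see \cite[\S1]{Katz}.

\begin{lem}\label{lem:rigid}
Every homomorphism $\varphi:\widehat\cA\to\Gmh$ defined over $\cO_N$ is trivial.
\end{lem}

\begin{proof}
An isogeny is flat, so it induces an injective map on the rings of the formal groups. The reduction $\overline\varphi$ has coefficients in $\Fq$. Hence $\overline\varphi\circ\pi=\overline\varphi^{\,q}$, that is, $\overline\varphi\circ(\pi-q)=1$. The eigenvalues of $\pi$ have modulus $\sqrt q$, so $\pi-q$ is an isogeny and $\overline\varphi=1$. It follows that $\varphi\circ[p^m]=\varphi^{p^m}=1$ for $m$ large, and therefore $\varphi=1$.
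\end{proof}

We make some reductions. The hypothesis of Proposition \ref{prop:main} is preserved when we enlarge $K$, and when we pull $G$ back along a homomorphism $A_1\to A$, where $A_1$ has good reduction. If $A_1\times\dots\times A_r\to A$ is an isogeny, the conclusion for the pull-backs to the $A_i$ implies the conclusion for $G$: take the sum of the images of the abelian subvarieties. We may therefore assume that $A$ is absolutely simple. Pulling back along $[m]$ multiplies the class of $G$ in $A^\vee(K)$ by $m$. Since $\overline A^\vee(\Fq)$ is finite, we may also assume that
$$
\overline G=\overline A\times\Gm.
$$

If the class of $G$ is torsion, we may similarly assume that $\cG=\cA\times\Gm$. Then $\psi$ is trivial on $\widehat\cA$ by Lemma \ref{lem:rigid}, so $\Omega$ vanishes on $A$ and the proposition holds.

\medskip

\textit{From now on we assume that the class of $G$ has infinite order, and we seek a contradiction.} Under this assumption, $G_\C$ contains no non-zero abelian subvariety. Indeed, such a subvariety would map onto the simple variety $A$ by an isogeny, and the pull-back of $G$ along this isogeny would split.

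The next lemma says that, modulo $\varpi^N$, the series $\psi$ extends to a function on an \'etale cover of $\cG$.

\begin{lem}\label{lem:cover}
For every $N\geq1$, there exist an integer $m$ and the following objects over $\cO_N$: an isogeny $\lambda:\cA\to\cA'$ with kernel the connected part of $\cA[p^m]$, and a finite \'etale surjective homomorphism $\phi:\cA'\times\Gm\to\cG$. They satisfy:
\begin{itemize}
\item[\textup{(i)}] $\phi(\lambda(a),t)=(p^ma,t)$ on the special fibre;
\item[\textup{(ii)}] $\psi\circ\phi=t$ on the formal group of $\cA'\times\Gm$.
\end{itemize}
\end{lem}

\begin{proof}
We work over $\cO_N$. The class of $\cG$ lies in the kernel of $\cA^\vee(\cO_N)\to\cA^\vee(\Fq)$, so it is killed by some $p^m$. Hence there is a homomorphism $\sigma:\cA\to\cG$ above $[p^m]$. Its reduction is $a\mapsto(p^ma,1)$, because $\overline A$ has no non-trivial homomorphism to $\Gm$. By Lemma \ref{lem:rigid}, $\psi\circ\sigma=1$ on $\widehat\cA$.

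The connected part of $\cA[p^m]$ is contained in $\widehat\cA$, and $\sigma$ maps it to $\Gmh$, where $\psi$ is the identity. So $\sigma$ is trivial on it, and $\sigma=\sigma'\circ\lambda$ for a homomorphism $\sigma':\cA'\to\cG$. The induced isogeny $\cA'\to\cA$ is \'etale. The map $\phi(a',t):=t\cdot\sigma'(a')$ is the base change of this isogeny to $\cG$, so it is finite, \'etale and surjective. Property (i) is clear. Since $\lambda$ is flat, we have $\psi\circ\sigma'=1$, which gives (ii).
\end{proof}

Put $\Gamma:=\overline A[p^m](\Fqbar)$. Over an unramified extension $\cO_N'$ of $\cO_N$, the kernel of $\phi$ becomes constant, and $\lambda$ identifies it with $\Gamma$. Translation by the element corresponding to $a\in\Gamma$ multiplies the function $t$ by a constant $\epsilon(a)$. As $\Gamma$ is a $p$-group, this defines a homomorphism
\begin{equation}\label{eq:eps}
\epsilon:\Gamma\longrightarrow1+\varpi\cO_N'.
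\end{equation}

\subsection{An abelian variety built from Frobenius}

We now find a product of powers of $\psi$ whose monodromy \eqref{eq:eps} disappears along an abelian variety in the special fibre.

\begin{lem}\label{lem:B}
There exist $\gamma_1,\dots,\gamma_k\in\Z_p$ and a non-zero abelian subvariety $B\subset\overline A^k$ over $\Fq$ such that:
\begin{itemize}
\item[\textup{(i)}] the $\gamma_i$ are algebraic numbers, they are linearly independent over $\Q$, and one of them is a unit;
\item[\textup{(ii)}] $\sum_i\gamma_ib_i=0$ for every point $(b_1,\dots,b_k)\in B(\Fqbar)$ whose order is a power of $p$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P\in\Z[Y]$ be the characteristic polynomial of $\pi$. Let $U\in\Z_p[Y]$ be the characteristic polynomial of $\pi$ acting on the free $\Z_p$-module $\varprojlim\overline A[p^m](\Fqbar)$, with $U=1$ if this module is zero. Then $U(\pi)$ kills every point of $\overline A(\Fqbar)$ of $p$-power order. The roots of $U$ are $p$-adic units, since $\pi$ is bijective on $\overline A(\Fqbar)$. They are also roots of $P$, since $P(\pi)=0$. So $U$ has algebraic coefficients.

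Let $\gamma_1,\dots,\gamma_k$ be a $\Z$-basis of the additive group generated by these coefficients. This group contains $1$, and (i) follows. Write $U=\sum_i\gamma_iu_i$ with $u_i\in\Z[Y]$, and let $B$ be the image of
$$
\big(u_1(\pi),\dots,u_k(\pi)\big):\overline A\longrightarrow\overline A^k.
$$
A point of $B(\Fqbar)$ of $p$-power order is the image of a point of $\overline A(\Fqbar)$ of $p$-power order. This gives (ii).

If $B$ were zero, each $u_i$ would vanish at all the roots of $P$, and so would $U$. But $P(0)$ is a power of $q$ greater than $1$, so $P$ has a root that is not a $p$-adic unit.
\end{proof}

We replace $K$ by the subfield $K(\gamma_1,\dots,\gamma_k)$ of $K_v$. This changes neither $\cO_N$ nor $\pi$. Let $\Omega_i$ and $\psi_i$ be the pull-backs of $\Omega$ and $\psi$ by the $i$-th projection of $G^k$, and put
$$
\Omega_\gamma:=\sum_{i=1}^k\gamma_i\Omega_i,\qquad\Psi:=\prod_{i=1}^k\psi_i^{\gamma_i},\qquad W:=\ker\Omega_\gamma\subset\Lie G^k.
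$$
Since $\gamma_i\in\Z_p\cap K$, the series $\Psi$ is a function on $\widehat\cG^k$ with coefficients in $\cO$. It satisfies $\dd\Psi/\Psi=\Omega_\gamma$. The hyperplane $W$ is defined over $K$.

\begin{lem}\label{lem:nosub}
No non-zero connected algebraic subgroup $H$ of $G^k_\C$ satisfies $\Lie H\subset W$.
\end{lem}

\begin{proof}
Suppose that $\Lie H\subset W$. A cocharacter $(\nu_i)\in\Z^k$ of $H\cap\Gm^k$ satisfies $\sum\gamma_i\nu_i=0$, so it is zero. Hence $H\cap\Gm^k$ is finite and $H$ is an abelian variety. Its projections to $G$ are then zero.
\end{proof}

We regard $B$ as a closed subscheme of $\cG^k$, through $B\subset\overline A^k\times\{1\}\subset\overline G^k$. Let $I$ be its sheaf of ideals, which contains $\varpi$. Let $B_N$ be the closed subscheme defined by $I^N$.

\begin{lem}\label{lem:Psi}
For every $N\geq1$, there is a global function $\Psi_N$ on $B_N$, congruent to $1$ modulo $I$, whose expansion at the origin is $\Psi$ modulo $I^N$.
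\end{lem}

\begin{proof}
The scheme $B_N$ lies over $\cO_N$, so we can use Lemma \ref{lem:cover}. Let $B'$ be the image of $B$ under $\lambda^k$, viewed in $(\overline{A'})^k\times\{1\}$. By Lemma \ref{lem:cover} (i), $\phi^k$ maps $B'$ onto $B$. Since $\phi^k$ is \'etale, $B'$ is a connected component of the inverse image of $B$. Let $B_N'$ be the corresponding component of the inverse image of $B_N$. Over $\cO_N'$, it is a Galois \'etale cover of $B_N$ with group $B[p^m](\Fqbar)\subset\Gamma^k$.

On $B_N'$, the torus coordinates $t_1,\dots,t_k$ are congruent to $1$ modulo the nilpotent ideal generated by $I$, and $p$ is nilpotent. So they have $p$-power order, and the function $\prod_it_i^{\gamma_i}$ is well defined. An element $(b_1,\dots,b_k)$ of the Galois group multiplies it by
$$
\prod_{i=1}^k\epsilon(b_i)^{\gamma_i}=\epsilon\bigg(\sum_{i=1}^k\gamma_ib_i\bigg)=1,
$$
by \eqref{eq:eps} and Lemma \ref{lem:B} (ii). It therefore descends to a function $\Psi_N$ on $B_N$. Its expansion at the origin is given by Lemma \ref{lem:cover} (ii).
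\end{proof}

Put $n:=\dim G^k$, $b:=\dim B$ and $d:=n-b$. We have $1\leq d<n$; the strict inequality, which comes from $B\neq0$, will be decisive. For $N\geq2$, let $Z_N$ be the closed subscheme of $B_N$ defined by $\Psi_N=1$.

\begin{lem}\label{lem:count}
Let $\cM$ be a line bundle on $\cG^k$. There is a constant $c_1$ such that, for all $D\geq1$ and $N\geq2$,
$$
\length_\cO H^0(Z_N,\cM^D)\leq c_1D^bN^d.
$$
\end{lem}

\begin{proof}
The schemes $\cG^k$ and $B$ are regular, so $I/I^2$ is locally free on $B$, and the graded algebra of the $I$-adic filtration is its symmetric algebra. There is an exact sequence
$$
0\longrightarrow\cO_B\cdot\varpi\longrightarrow I/I^2\longrightarrow\cO_B^{\,d}\longrightarrow0,
$$
because the conormal bundle of $B$ in $\overline G^k$ is trivialized by translations.

The function $\Psi_N-1$ defines a global section of $I/I^2$. Its image in $\cO_B^{\,d}$ is constant, since $B$ is proper. At the origin this image is the reduction of $\Omega_\gamma$. It is not zero, because $\Omega_\gamma$ restricts to $\sum\gamma_i\,\dd t_i/t_i$ on the torus and some $\gamma_i$ is a unit. Hence the quotient $\mathcal N$ of $I/I^2$ by this section is a successive extension of $d$ copies of $\cO_B$.

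Locally, $\Psi_N-1$ is part of a regular sequence generating $I$. So the graded pieces of the $I$-adic filtration of $\cO_{Z_N}$ are the bundles $\mathrm{Sym}^j\mathcal N$ for $0\leq j<N$. Altogether, $\cO_{Z_N}$ is a successive extension of $\binom{N+d-1}{d}$ copies of $\cO_B$. The lemma follows, since $\dim H^0(B,\cM^D)=O(D^b)$.
\end{proof}

\subsection{An interpolation determinant}

We use the following special case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}.

\begin{thmx}[Philippon]\label{theo:Phil}
Let $\mathbf G$ be a connected commutative algebraic group of dimension $n$ over $\C$, embedded in a projective space, and let $W$ be a subspace of $\Lie\mathbf G$. There is a constant $c_0$ with the following property. Let $D$ and $S$ be positive integers. Suppose that a homogeneous polynomial of degree $D$, not identically zero on $\mathbf G$, vanishes at the origin to order greater than $nS$ along $W$. Then there is a connected algebraic subgroup $H\neq\mathbf G$ such that
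$$
S^{\,\dim W-\dim(W\cap\Lie H)}\leq c_0D^{\,n-\dim H}.
$$
\end{thmx}

\begin{proof}[End of the proof of Proposition \ref{prop:main}]
Fix a projective embedding of $G^k$ over $K$, with homogeneous coordinates $X_0,\dots,X_M$. Since $\cG^k$ is regular, $\cO(1)$ extends to a line bundle $\cM$ on $\cG^k$. After multiplying the $X_i$ by a power of $\varpi$, we may assume that they are sections of $\cM$. Let $e$ generate $\cM$ near the origin of the special fibre, and put $\xi_i:=X_i/e$. Choose a basis $\partial_1,\dots,\partial_{n-1}$ of $W$ made of invariant derivations of $\cG^k$ over $\cO$. They commute, and $\partial_j\Psi=0$.

Let $D$ be a large integer. The constants $c_i$ below are positive and do not depend on $D$. Let $L$ be the maximal number of monomials $X^\mu$ of degree $D$ that are linearly independent on $G^k$, and fix such a family. Then $c_2D^n\leq L\leq c_3D^n$.

\medskip

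$\bullet$ \textit{A non-zero determinant.} Consider the inequality of Theorem \ref{theo:Phil} for our hyperplane $W$. If $H=0$, it reads $S^{n-1}\leq c_0D^n$. If $H\neq0$, then $\Lie H\not\subset W$ by Lemma \ref{lem:nosub}, so the exponent of $S$ is $n-\dim H$ and $S=O(D)$. Hence, for $c_4$ large enough and
$$
T:=\big\lceil c_4D^{n/(n-1)}\big\rceil,
$$
no non-trivial linear combination of our monomials vanishes to order greater than $T$ along $W$. The matrix
$$
\Big(\partial^\tau(\xi^\mu)(0)\Big)_{\mu,\ |\tau|\leq T},\qquad\partial^\tau:=\partial_1^{\tau_1}\cdots\partial_{n-1}^{\tau_{n-1}},
$$
has $L$ rows and entries in $\cO$, and it has rank $L$. Choose an $L\times L$ submatrix $\mathbf M$ with determinant $\Delta\neq0$.

\medskip

$\bullet$ \textit{An upper bound for $\ord_v\Delta$.} Take an affine neighbourhood of the origin in $G^k$ on which the $\xi_i$ are regular. Complete the $\xi_i$ to a finite set of generators of its coordinate ring. Each $\partial_j$ maps each generator to a polynomial in the generators with coefficients in $K$. By induction on $|\tau|$, the function $\partial^\tau(\xi^\mu)$ is a polynomial in the generators of degree $O(D+|\tau|)$. Its coefficients have a common denominator $\delta_0^{|\tau|}$ for a fixed integer $\delta_0$. In each complex embedding, the sum of their moduli is at most $(c_5(D+|\tau|))^{|\tau|}$.

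Since $D\leq T$, there is a fixed integer $\delta\geq1$ such that the entries of $\delta^T\mathbf M$ are algebraic integers with all conjugates at most $\exp(c_6T\log T)$ in modulus. So $\delta^{LT}\Delta$ is a non-zero algebraic integer with all conjugates at most $L!\exp(c_6LT\log T)$ in modulus. Taking its norm, we obtain
\begin{equation}\label{eq:upper}
\ord_v\Delta\leq c_7\,LT\log T,
\end{equation}
where $\ord_v\varpi=1$.

\medskip

$\bullet$ \textit{A lower bound for $\ord_v\Delta$.} Let $N\geq T$, and let $s$ be an $\cO$-linear combination of our monomials whose restriction to $Z_{2N}$ is zero. By Lemma \ref{lem:Psi}, the expansion of $s/e^D$ at the origin lies in the ideal $I^{2N}+(\Psi-1)$. Each $\partial_j$ maps $I^i$ into $I^{i-1}$ and preserves the ideal $(\Psi-1)$. Evaluation at the origin maps $I$ into $\varpi\cO$ and $\Psi-1$ to $0$. Therefore
$$
\partial^\tau(s/e^D)(0)\in\varpi^N\cO\quad\textup{for all }|\tau|\leq T.
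$$
It follows that the submodule of $\cO_N^L$ spanned by the rows of $\mathbf M$ is a subquotient of $H^0(Z_{2N},\cM^D)$. The cokernel of $\mathbf M$ over $\cO$ has length $\ord_v\Delta$, and it maps onto the cokernel over $\cO_N$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:lower}
\ord_v\Delta\geq LN-c_1D^b(2N)^d.
\end{equation}

\medskip

$\bullet$ \textit{Conclusion.} Since $d<n$, we have $\frac{n}{n-1}(d-1)<d$. We can thus choose a real number $\kappa>\frac n{n-1}$ with $\kappa(d-1)<d$. Take $N:=\lfloor D^\kappa\rfloor$. Then $T\log T=o(N)$, and
$$
\frac{D^bN^d}{LN}=O\big(D^{\kappa(d-1)-d}\big)=o(1).
$$
For $D$ large, \eqref{eq:lower} gives $\ord_v\Delta\geq LN/2$, which contradicts \eqref{eq:upper}. This proves Proposition \ref{prop:main}, and with it Theorems \ref{theo:one} and \ref{theo:main}.
\end{proof}

\section{The hypergeometric case}\label{sec:HypProof}

In this section we prove Theorem \ref{theo:Gol}. We write $F$ and $y$ for $F_{\mathbf e,\mathbf f}$ and $y_{\mathbf e,\mathbf f}$, and we put $\theta:=x\,\dd/\dd x$. By Gauss's multiplication formula,
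$$
Q(n)=C^n\,\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_r)_n},\qquad C:=\frac{\prod_ie_i^{e_i}}{\prod_jf_j^{f_j}},
$$
where $(\alpha_j)$ and $(\beta_j)$ are disjoint tuples of rational numbers in $(0,1]$ and $r\geq1$. The polynomials
$$
P_\infty(Y):=\prod_{j=1}^r\big(Y-e^{-2i\pi\alpha_j}\big)\quad\textup{and}\quad P_0(Y):=\prod_{j=1}^r\big(Y-e^{-2i\pi\beta_j}\big)
$$
are products of cyclotomic polynomials.

Since $F$ is algebraic, $\mathbf f$ has exactly one more entry than $\mathbf e$ by \cite[Theorem 1]{RV}. So exactly one $\beta_j$ is equal to $1$, and $F$ is a solution of
$$
\cL:=\prod_{j=1}^r(\theta+\beta_j-1)-Cx\prod_{j=1}^r(\theta+\alpha_j).
$$
We use the following facts from \cite{BH}. The monodromy representation on the solution space $V$ of $\cL$ is irreducible. It is therefore finite, and the parameters interlace:
$$
0<\alpha_1<\beta_1<\dots<\alpha_r<\beta_r=1.
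$$
The exponents of $\cL$ are the $1-\beta_j$ at $0$ and the $\alpha_j$ at $\infty$. At $1/C$ they are $0,\dots,r-2$ and $\sum_j(\beta_j-\alpha_j)-1$, and this last number lies in $(-1,0)$.

\subsection{The monodromy of $\log y$}

We take the base point on the negative real axis. Let
$$
\Phi(x):=\log(-x)+\sum_{n=1}^\infty\frac{Q(n)}nx^n,
$$
continued along this axis, so that $y=-e^\Phi$ and $\theta\Phi=F$. It belongs to the solution space $\widetilde V$ of $\cL\theta$. The map $\theta:\widetilde V\to V$ is surjective, and its kernel is the line $\C$ of constants.

\begin{lem}\label{lem:MB}
We have $\Phi(x)\to0$ as $x\to-\infty$.
\end{lem}

\begin{proof}
Let $Q(s):=\prod_i\Gamma(1+e_is)/\prod_j\Gamma(1+f_js)$, and let $0<\varepsilon<\alpha_1$. The function $C^{-s}Q(s)$ is holomorphic and bounded for $\mathrm{Re}\,s\geq-\varepsilon$. Moreover $Q(s)=1+O(s^2)$ at $0$, because $\mathbf e$ and $\mathbf f$ have the same sum. For $-1/C<x<0$, moving the contour to the right gives
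$$
\Phi(x)=-\frac1{2i\pi}\int_{-\varepsilon-i\infty}^{-\varepsilon+i\infty}\frac{\pi\,Q(s)}{s\sin\pi s}\,(-x)^s\,\dd s.
$$
By analytic continuation this holds for all $x<0$, and the integral is $O(|x|^{-\varepsilon})$.
\end{proof}

The next lemma adapts Levelt's description of hypergeometric groups \cite[Theorem 3.5]{BH} to the reducible operator $\cL\theta$.

\begin{lem}\label{lem:lattice}
There is a subgroup $\Lambda\subset\widetilde V$, stable under monodromy, with the following properties:
\begin{itemize}
\item[\textup{(i)}] $\Lambda\cap\C=2i\pi\Z$;
\item[\textup{(ii)}] every element of $\Lambda$ has a limit in $2i\pi\Q$ as $x\to-\infty$;
\item[\textup{(iii)}] $\Phi+\Phi_0\in\Lambda$ for some constant $\Phi_0\in2i\pi\Q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M_0$ and $M_\infty$ be the monodromies on $\widetilde V$ along a small and a large positively oriented circle centred at $0$, joined to the base point along the negative axis. They generate the monodromy group. Their characteristic polynomials are $(Y-1)P_0$ and $(Y-1)P_\infty$. The operator $\cL\theta$ is hypergeometric of order $r+1$, so it has $r$ independent solutions holomorphic at $1/C$. Hence
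$$
M_\infty=M_0+\ell(\cdot)\,\delta
$$
for a linear form $\ell$ and a vector $\delta\in\widetilde V$.

The space $\C[M_0]\delta$ is stable under monodromy. Its image in $V$ is not zero, since $P_0\neq P_\infty$, so this image is $V$. The space thus contains $\Phi$ up to a constant, and also $(M_0-1)\Phi=2i\pi$. It is therefore equal to $\widetilde V$. Since $\delta$ is a cyclic vector, the fixed vectors of $M_0$ form a line, spanned by $P_0(M_0)\delta$. This line is $\C$, and we normalize $\delta$ by $P_0(M_0)\delta=2i\pi$.

Let $\Lambda:=\Z[M_0]\delta$. It has the basis $\delta,\dots,M_0^r\delta$, and (i) holds because $P_0$ is monic of degree $r$. The identity
$$
\frac{P_\infty(Y)}{P_0(Y)}=\frac{\det(Y-M_\infty)}{\det(Y-M_0)}=1-\sum_{j=0}^\infty\ell(M_0^j\delta)\,Y^{-j-1}
$$
shows that $\ell(\Lambda)\subset\Z$. So $M_0$ and $M_\infty$ preserve $\Lambda$. Their inverses do too, as their determinants are $\pm1$.

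The exponents of $\cL\theta$ at $\infty$ are $0$ and the $\alpha_j>0$. Hence each $f\in\widetilde V$ has a limit $f(-\infty)$, and $M_\infty f$ has the same limit. The function $P_\infty(M_\infty)f$ is constant, because its image in $V$ is zero. So it equals $P_\infty(1)f(-\infty)$. Since $P_\infty(1)$ is a non-zero integer, (ii) follows from (i).

Finally, write $P_0=(Y-1)P_1$ and $f:=P_1(M_0)\delta\in\Lambda$. Then $(M_0-1)f=2i\pi=(M_0-1)\Phi$, so $f-\Phi$ is a constant. It lies in $2i\pi\Q$ by (ii) and Lemma \ref{lem:MB}.
\end{proof}

\subsection{Proof of Golyshev's predictions}

\begin{proof}[Proof of Theorem \ref{theo:Gol}]
We first prove the equality of the fields, then the integrality.

\medskip

$\bullet$ If a loop fixes $F$, it changes $\Phi$ by a constant. By Lemma \ref{lem:lattice}, this constant lies in $2i\pi\Z$, so the loop fixes $y$. The exponents of $\cL$ show that every branch of $\Phi$ is bounded near $1/C$ and $\infty$, and is $O(\log|x|)$ near $0$. Hence $y$ is a meromorphic function on the compact Riemann surface of $F$, and all its zeros and poles lie above $x=0$. Thus $y\in\C(x,F)$. As $y$ and $F$ have rational coefficients, $y\in\Q(x,F)$. The reverse inclusion follows from $F=\theta y/y$.

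\medskip

$\bullet$ Let $u$ be $y$ or $1/y$, and let $Y^d+\sum_{j=1}^dm_jY^{d-j}$ be its minimal polynomial over $\Q(x)$. Since $u\in\Q((x))$, its roots are the branches of $u$. They have no pole outside $x=0$, so
$$
m_j=\sum_{k\geq0}m_{j,k}\,x^{-k}\in\Q[1/x].
$$
By Lemma \ref{lem:lattice}, every branch of $u$ tends to a root of unity at $\infty$. Hence $m_{j,0}\in\Z$ for all $j$.

Suppose that $|m_{j,k}|_p>1$ for some prime $p$ and some $j,k$. Choose a real number $\rho>1$ with $\rho\notin p^\Q$, so close to $1$ that
$$
\mu:=\max_{j,k}\big(|m_{j,k}|_p\,\rho^{-k}\big)^{1/j}>1.
$$
The maximum is not attained with $k=0$, and therefore $\mu\notin p^\Q$.

Let $\cK$ be the ring of series $\sum_{n\in\Z}b_nx^n$ over $\Q_p$ such that $|b_n|_p\rho^n\to0$ as $|n|\to\infty$, with the norm $\max_n|b_n|_p\rho^n$. Since $\rho\notin p^\Q$, every non-zero element has a unique dominant term. So $\cK$ is a complete valued field, and it contains $\Q(x)$. By the theory of Newton polygons, the minimal polynomial of $u$ has a root $w$ of absolute value $\mu$ in an algebraic closure of $\cK$.

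The derivation $\theta$ extends uniquely to algebraic extensions. Hence $\theta w/w$, which is the image of $\pm F$ under $u\mapsto w$, is a solution of $\cL$. Let $\nu\in\cK$ be the norm of $w$ from $\cK(w)$ to $\cK$. Then $\theta\nu/\nu$ is the trace of $\theta w/w$, so it is a solution $\sum_{n\in\Z}b_nx^n$ of $\cL$ in $\cK$. Its coefficients satisfy
$$
b_{n+1}\prod_{j=1}^r(n+\beta_j)=C\,b_n\prod_{j=1}^r(n+\alpha_j)\qquad(n\in\Z).
$$
Since $\beta_r=1$ and no $\alpha_j$ is an integer, we get $b_{-1}=0$, and then $b_n=0$ for all $n<0$. For $n\geq0$ we get $b_n=b_0Q(n)$.

By Legendre's formula, the $p$-adic valuation of $Q(n)$ is $O(\log n)$. Thus $|Q(n)|_p\rho^n\to\infty$, which forces $b_0=0$. So $\theta\nu=0$, that is, $\nu\in\Q_p^*$. But $|\nu|=\mu^{[\cK(w):\cK]}$, which contradicts $\mu\notin p^\Q$. All the $m_j$ therefore lie in $\Z[1/x]$, and the theorem is proved.
\end{proof}

\bigskip

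\noindent Keywords: Abel's problem, Gauss congruences, Grothendieck's conjecture, $p$-adic transcendence, Hypergeometric series, Algebraic units.

\medskip

\noindent MSC2020: 11J81, 12H25; 11A07, 14L05, 33C20.

\end{document}
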